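\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hc}{^{\mathsf H}}

\title{A Short Proof of the Optimal Transmit Covariance for MIMO Wireless Information and Power Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-antenna transmitter can use one signal to send data to one receiver and energy to another. Zhang and Ho found the transmit covariance that maximizes the data rate subject to a floor on the harvested power. The known derivations of their formula either reduce it to matrix water-filling, which rests on Hadamard's inequality and a scalar power allocation problem, or solve the matrix Karush--Kuhn--Tucker (KKT) equations. This paper gives a proof that needs neither. We raise the weak eigenmodes of the weighted channel to unit gain and apply $\ln y\le y-1$ once. The equality case gives the optimal covariance and its uniqueness together. The only result taken from optimization theory is strong duality. We also solve the degenerate channels excluded by the original proof, and show that the optimal dual variables, previously asserted to be unique, are unique except at finitely many values of the power floor.
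\end{abstract}

\section{Introduction}

A radio signal delivers energy to every antenna that it reaches, whether or not its message is decoded there. Simultaneous wireless information and power transfer puts both effects to use, and its basic design question is how much rate must be given up for a prescribed amount of energy. Varshney \cite{Varshney} formulated this tradeoff, and Grover and Sahai \cite{Grover} studied it for frequency-selective channels. Zhang and Ho \cite{ZhangHo} solved it for a multiple-input multiple-output (MIMO) system with one information decoding (ID) receiver and one energy harvesting (EH) receiver. Their main result, Theorem 3.1 of \cite{ZhangHo}, expresses the optimal transmit covariance in terms of two dual variables.

Lagrange duality reduces that theorem to the maximization of
\begin{equation}\label{eq:f}
f(S)=\ln|I+HSH\hc|-\tr(AS),\qquad S\succeq0,
\end{equation}
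where $H$ is the ID channel and $A$ is formed from the dual variables. This maximization is the substance of the theorem, and it has been carried out in two ways. In \cite{ZhangHo}, its solution is quoted from Zhang, Liang, and Cui \cite{ZLC}, who remove $A$ by a change of variable and then quote the water-filling solution. Water-filling is in turn proved by using Hadamard's inequality to pass to diagonal matrices and then solving a scalar allocation problem \cite{Telatar}; Yu and Neely \cite{YuNeely} write out these steps for an objective with a trace penalty. The second way starts from the KKT conditions. Xing \emph{et al.} \cite{Xing} align the singular vectors of the matrices in those conditions and then resolve the scalar complementarity relations. Loyka \cite{Loyka} uses the KKT conditions for the related problem with an interference constraint, and allows $A$ to be singular.

In this paper, we maximize (\ref{eq:f}) with a single chain of two inequalities. The results are as follows.
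\begin{itemize}
\item We prove the theorem of \cite{ZhangHo} for all antenna numbers and channel ranks, and for every optimal pair of dual variables. The proof uses no Hadamard inequality, water-filling result, matrix derivative, or scalar optimization, and it also shows that the optimal covariance is unique.
\item We treat two degenerate situations, which are not needed for the main proof. One arises when the ID receiver is blind to the best energy beams, a case assumed away in \cite{ZhangHo}. The other arises when the dual solution is not unique.
\end{itemize}

The duality framework and the argument for $A\succ0$ are retained from \cite{ZhangHo}, and the change of variable from \cite{ZLC}. The step that replaces water-filling is a simple instance of \emph{channel enhancement}, in which a channel is improved in directions that the optimal input does not use. That idea is due to Weingarten, Steinberg, and Shamai \cite{WSS}, who introduced it for the MIMO broadcast channel. The inequality $\ln|Y|\le\tr(Y-I)$ is a standard tool in determinant maximization \cite{VBW}. Our contribution is to combine the two so that they solve (\ref{eq:f}) outright, an argument that we have not seen elsewhere.

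Section \ref{sec:model} formulates the problem, and Section \ref{sec:main} states the theorem and explains the proof. Section \ref{sec:degenerate} deals with the degenerate cases, and Section \ref{sec:conclusion} concludes. Complete proofs are in the appendices.

{\it Notation}: We write $|S|$, $\tr(S)$, and $S\hc$ for determinant, trace, and conjugate transpose. The relation $S\preceq T$ means that $T-S$ is positive semi-definite, and $S\succ0$ that $S$ is positive definite. Matrix square roots are Hermitian and positive semi-definite. We put $(x)^+=\max(x,0)$. Rates are in nats.

\section{System Model and Problem Formulation}\label{sec:model}

A transmitter with $M$ antennas and power budget $P>0$ reaches the ID receiver through a nonzero channel $H\in\mathbb C^{N_{\rm ID}\times M}$, and the EH receiver through a nonzero channel $G\in\mathbb C^{N_{\rm EH}\times M}$. With white noise of unit variance and a Gaussian input of covariance $S$, the rate and the harvested power are
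\[
R(S)=\ln|I+HSH\hc|,\qquad Q(S)=\tr(GSG\hc).
\]
Let $g_1$ be the largest eigenvalue of $G\hc G$, so that the largest possible harvested power is $Q_{\max}=g_1P$. For $0\le\bar Q<Q_{\max}$, we consider Problem (P3) of \cite{ZhangHo}:
\[
\mbox{(P)}\qquad \max_{S\succeq0}\ R(S)\qquad\mbox{s.t.}\quad Q(S)\ge\bar Q,\quad \tr(S)\le P.
\]
Its optimal value is denoted by $R^*$. The range of $\bar Q$ includes the interval $Q_{\rm ID}<\bar Q<Q_{\max}$ treated in \cite{ZhangHo}. Here $Q_{\rm ID}=Q(S_{\rm ID})$, and $S_{\rm ID}$ maximizes the rate under the transmit power constraint alone.

The Lagrangian and the dual function of (P) are
\[
L(S,\lambda,\mu)=R(S)+\lambda\big(Q(S)-\bar Q\big)+\mu\big(P-\tr(S)\big),\qquad
d(\lambda,\mu)=\sup_{S\succeq0}L(S,\lambda,\mu).
\]
An \emph{optimal dual pair} $(\lambda^*,\mu^*)$ is a minimizer of $d$ over $\lambda,\mu\ge0$. We use Slater's theorem in the following form \cite[Secs.~5.2.3 and 5.3.2]{Boyd}.

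\begin{fact}\label{fact:slater}
Let a concave function be maximized over a convex set subject to finitely many affine inequalities. Suppose that the optimal value is finite and that some interior point of the set satisfies the inequalities strictly. Then the dual function attains its minimum over the nonnegative multipliers, and this minimum equals the optimal value.
\end{fact}

The following condition is assumed within the proof in \cite[Appendix B]{ZhangHo}.

\begin{assumption}\label{ass}
The matrix $G\hc G$ has a unit eigenvector $v_1$ with eigenvalue $g_1$ such that $Hv_1\ne0$.
\end{assumption}

It always holds for co-located receivers ($G=H$), and it holds almost surely for independent Rayleigh fading channels. Section \ref{sec:singular} shows that the formula can fail without it, and solves the remaining case.

\section{Optimal Transmit Covariance}\label{sec:main}

We now state the theorem of Zhang and Ho. Let $T=\min(M,N_{\rm ID})$.

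\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, Problem (P) has an optimal dual pair, and for every such pair $(\lambda^*,\mu^*)$,
\[
A=\mu^*I-\lambda^*G\hc G\succ0 .
\]
Let $HA^{-1/2}=\tilde U\tilde\Gamma^{1/2}\tilde V\hc$ be a reduced singular value decomposition, with $\tilde\Gamma=\diag(\tilde h_1,\ldots,\tilde h_T)$. Then (P) has the unique optimal solution
\begin{equation}\label{eq:main}
S^*=A^{-1/2}\tilde V\tilde\Lambda\tilde V\hc A^{-1/2},\qquad
\tilde\Lambda=\diag(\tilde p_1,\ldots,\tilde p_T),
\end{equation}
where $\tilde p_i=(1-1/\tilde h_i)^+$, read as zero if $\tilde h_i=0$. Moreover, $R^*=\sum_{i=1}^T\ln(1+\tilde h_i\tilde p_i)$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

The idea is as follows. After the change of variable $X=A^{1/2}SA^{1/2}$, the function (\ref{eq:f}) becomes $\ln|I+WX|-\tr(X)$, where $W=A^{-1/2}H\hc HA^{-1/2}$. If $W\succeq I$, the problem is immediate: the inequality $\ln|Y|\le\tr(Y-I)$ with $Y=W^{-1}+X$ shows that the only maximizer is $I-W^{-1}$. In general, we make this case apply by raising the eigenvalues of $W$ that are below one to one. Doing so cannot lower the objective. It also leaves the maximum unchanged, because the new maximizer puts no power on the modes that were raised.

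\begin{remark}
The dual method identifies $S^*$ only after the maximizer of (\ref{eq:f}) is known to be unique. This does not follow from strict concavity, which fails when $H$ has a null space. A complete proof by the classical route therefore needs Hadamard's inequality, the scalar maximizations with their boundary cases, the equality case of Hadamard's inequality, and a further argument for the entries of $X$ that the channel does not see. In Appendix \ref{app:main}, all four steps are replaced by the chain (\ref{eq:chain}) and its equality condition $Y=I$.
\end{remark}

\begin{remark}
The water level in (\ref{eq:main}) equals one because rates are in nats. If they are in bits, as in \cite{ZhangHo}, the dual variables must be multiplied by $\ln2$ before $A$ is formed. Equivalently, the water level is $1/\ln2$, as in \cite{ZLC}.
\end{remark}

The modified water-filling rule of \cite{ZhangHo} for co-located receivers follows at once.

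\begin{corollary}
Let $G=H$, and write $H\hc H=\sum_ih_iu_iu_i\hc$ with $h_i>0$ and orthonormal $u_i$. Then
\[
S^*=\sum_i\left(\frac1{\mu^*-\lambda^*h_i}-\frac1{h_i}\right)^+u_iu_i\hc .
\]
\end{corollary}
\begin{IEEEproof}
We have $Au_i=a_iu_i$ with $a_i=\mu^*-\lambda^*h_i$. Hence the right singular vectors of $HA^{-1/2}$ with nonzero singular value can be taken to be the $u_i$, with $\tilde h_i=h_i/a_i$. Substitute these in (\ref{eq:main}).
\end{IEEEproof}

\section{Degenerate Cases}\label{sec:degenerate}

\subsection{Singular Weighting Matrix}\label{sec:singular}

Let $G=[1~~0]$, $H=[0~~1]$, $P=1$, and $\bar Q=1/2$. Every $S\succeq0$ with both diagonal entries equal to $1/2$ is then optimal, so Theorem \ref{thm:main} does not hold without Assumption \ref{ass}. The following proposition covers all such channels. A pseudo-inverse is used in the same way in \cite{Loyka}, and an energy signal orthogonal to the ID channels appears in \cite{Luo} for single-antenna receivers.

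\begin{proposition}\label{prop:singular}
Without Assumption \ref{ass}, an optimal dual pair still exists, and every such pair gives $A\succeq0$. If $A\succ0$, then (\ref{eq:main}) is the unique optimal solution. If $A$ is singular, let $S_0$ be given by (\ref{eq:main}) with $A^{-1/2}$ read throughout as the pseudo-inverse of $A^{1/2}$. Then
\[
S_1=S_0+\big(P-\tr(S_0)\big)v_1v_1\hc
\]
is optimal for any unit eigenvector $v_1$ of $G\hc G$ with eigenvalue $g_1$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:singular}.
\end{IEEEproof}

\subsection{Uniqueness of the Dual Variables}

Just before their theorem, Zhang and Ho state without proof that the optimal dual pair is positive and unique for $Q_{\rm ID}<\bar Q<Q_{\max}$. Positivity is correct, while uniqueness needs a qualification.

\begin{proposition}\label{prop:dual}
Suppose that Assumption \ref{ass} holds and $Q_{\rm ID}<\bar Q<Q_{\max}$. Then every optimal dual pair has $\lambda^*>0$ and $\mu^*>0$. The pair is unique if $\bar Q/P$ is not an eigenvalue of $G\hc G$.
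\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:dual}.
\end{IEEEproof}

\begin{example}
Let $G\hc G=\diag(2,1,0)$, $H\hc H=\diag(1/8,1,3/4)$, and $P=\bar Q=1$. Assumption \ref{ass} holds, and $S_{\rm ID}=\diag(0,2/3,1/3)$, so $Q_{\rm ID}=2/3<\bar Q<2=Q_{\max}$. For any $\lambda\in[1/4,3/8]$ and $\mu=\lambda+1/2$, we have
\[
A=\diag\big(\tfrac12-\lambda,\ \tfrac12,\ \tfrac12+\lambda\big),\qquad
W=\diag\big(\tfrac1{4-8\lambda},\ 2,\ \tfrac3{2+4\lambda}\big).
\]
The first and third diagonal entries of $W$ are at most one. By Lemma \ref{lem:key} in Appendix \ref{app:main}, the Lagrangian is therefore maximized by $S=\diag(0,1,0)$, which meets both constraints with equality. Thus $d(\lambda,\mu)=R(S)\le R^*$, and all these pairs are optimal.
\end{example}

Theorem \ref{thm:main} is unaffected by this example, since it holds for every optimal dual pair.

\section{Concluding Remarks}\label{sec:conclusion}

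Given strong duality, the optimal covariance for MIMO information and power transfer follows from the monotonicity of the determinant and the inequality $\ln y\le y-1$. The central lemma uses nothing about $A$ except that it is positive definite. It therefore applies unchanged to problems with several EH receivers, interference constraints, or per-antenna constraints, whenever the dual variables produce a positive definite weighting matrix.

\appendices

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We first maximize (\ref{eq:f}) for an arbitrary positive definite $A$.

\begin{lemma}\label{lem:key}
Let $A\succ0$ and $W=A^{-1/2}H\hc HA^{-1/2}$. Let $D$ be obtained from $W$ by keeping the eigenvectors and replacing each eigenvalue $w$ by $\max(w,1)$. Then $f$ has exactly one maximizer over $S\succeq0$, namely $A^{-1/2}(I-D^{-1})A^{-1/2}$.
\end{lemma}
\begin{IEEEproof}
Put $X=A^{1/2}SA^{1/2}$, which ranges over all positive semi-definite matrices. Using $|I+BC|=|I+CB|$, we have
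\begin{equation}\label{eq:chain}
\begin{aligned}
f(S)=\ln|I+WX|-\tr(X)
&\overset{(a)}{\le}\ln|I+DX|-\tr(X)\\
&=\ln|D|+\ln|D^{-1}+X|-\tr(X)\\
&\overset{(b)}{\le}\ln|D|+\tr(D^{-1}-I).
\end{aligned}
\end{equation}
Here (a) holds because $I+X^{1/2}WX^{1/2}\preceq I+X^{1/2}DX^{1/2}$, and (b) is $\ln y\le y-1$ summed over the eigenvalues of $D^{-1}+X\succ0$.

The last line does not depend on $X$, and (b) is an equality if and only if $X=I-D^{-1}$. This $X$ is positive semi-definite. It vanishes on the eigenvectors whose eigenvalues were raised, so $WX=DX$ and (a) is an equality as well.
\end{IEEEproof}

We now prove the theorem. Problem (P) has an optimal solution by compactness; let $S^*$ be any one. The function $R$ is concave, and $pv_1v_1\hc+\epsilon I$ is strictly feasible for $\bar Q/g_1<p<P$ and small $\epsilon>0$. By Fact \ref{fact:slater}, optimal dual pairs exist, and each of them satisfies
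\begin{equation}\label{eq:sandwich}
R^*\le L(S^*,\lambda^*,\mu^*)\le d(\lambda^*,\mu^*)=R^*.
\end{equation}
Since $L(\cdot,\lambda^*,\mu^*)$ differs by a constant from $f$ with $A=\mu^*I-\lambda^*G\hc G$, the matrix $S^*$ maximizes $f$. In particular, for every vector $v$,
\begin{equation}\label{eq:ray}
f(tvv\hc)=\ln\big(1+t\|Hv\|^2\big)-t\,v\hc Av
\end{equation}
is bounded above as $t\to\infty$. Taking $v=v_1$ gives $\mu^*-\lambda^*g_1>0$, that is, $A\succ0$.

Lemma \ref{lem:key} now yields $S^*=A^{-1/2}(I-D^{-1})A^{-1/2}$. This is (\ref{eq:main}), because $W=\tilde V\tilde\Gamma\tilde V\hc$ gives $I-D^{-1}=\tilde V\tilde\Lambda\tilde V\hc$. Finally, $R^*=\ln|I+W(I-D^{-1})|=\sum_i\ln(1+\tilde h_i\tilde p_i)$. This proves the theorem.

\section{Proof of Proposition \ref{prop:singular}}\label{app:singular}

Appendix \ref{app:main} uses $Hv_1\ne0$ only to obtain $A\succ0$. Hence optimal dual pairs exist, any optimal $S^*$ maximizes $f$, and the case $A\succ0$ is already proved. The boundedness of (\ref{eq:ray}) shows that $A\succeq0$, and that $Av=0$ implies $Hv=0$.

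Let $A$ be singular, so that $\mu^*=\lambda^*g_1$ and $Av_1=0$. Since $H\ne0$, we have $A\ne0$, and thus $\lambda^*,\mu^*>0$. Equality in (\ref{eq:sandwich}) then gives $\tr(S^*)=P$.

Let $\Pi$ be the orthogonal projector onto the range of $A$. Since $H=H\Pi$, both $R(S)$ and $\tr(AS)$ depend only on $\Pi S\Pi$. Lemma \ref{lem:key}, applied on the range of $A$, gives $\Pi S^*\Pi=S_0$. Hence $\tr(S_0)\le P$, so that $S_1\succeq0$. Also $\Pi S_1\Pi=S_0$ and $\tr(S_1)=P$. Therefore $S_1$ and $S^*$ have the same values of $R(S)$, $\tr(AS)$, and $\tr(S)$. They harvest the same power as well, because $\lambda^*Q(S)=\mu^*\tr(S)-\tr(AS)$. Thus $S_1$ is optimal.

\section{Proof of Proposition \ref{prop:dual}}\label{app:dual}

Theorem \ref{thm:main} gives $\mu^*>\lambda^*g_1\ge0$. If $\lambda^*=0$, then
\[
L(S_{\rm ID},0,\mu^*)\ge R(S_{\rm ID})\ge R^*=d(0,\mu^*),
\]
so $S_{\rm ID}$ maximizes $f$. Lemma \ref{lem:key} then forces $S_{\rm ID}=S^*$, contradicting $Q_{\rm ID}<\bar Q$. Hence $\lambda^*>0$, and equality in (\ref{eq:sandwich}) gives $Q(S^*)=\bar Q$ and $\tr(S^*)=P$.

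At the maximizer in Lemma \ref{lem:key}, we have $I+WX=I+DX=D$, so $X=I-(I+WX)^{-1}$. Multiplying by $A^{1/2}$ on the left and by $A^{-1/2}$ on the right gives
\[
AS^*=I-(I+H\hc HS^*)^{-1}.
\]
The right side does not depend on the dual pair. Any other optimal pair $(\lambda',\mu')$ therefore satisfies
\[
(\mu^*-\mu')S^*=(\lambda^*-\lambda')G\hc GS^*.
\]
Since $S^*\ne0$ and the pairs differ, $\lambda'\ne\lambda^*$. Thus $G\hc GS^*=cS^*$ for some scalar $c$, which must be an eigenvalue of $G\hc G$. Taking traces gives $c=\bar Q/P$, and the proposition follows.

\end{document}
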